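\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Four}{\mathbf{Four}}
\newcommand{\Star}{\mathbf{Star}}
\newcommand{\Pois}{\mathbf{Poisson}^{\mathrm{op}}}
\newcommand{\Mon}[1]{\mathbf{Mon}(#1)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Monoids in the quantized microsymplectic category}
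\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo, Dherin and Weinstein identified the monoids in the microsymplectic category with Poisson manifolds. We extend their theorem to every order in Planck's constant: the monoids in the category of semiclassical Fourier integral operators over symplectic micromorphisms form a symmetric monoidal category equivalent to that of all star products and all algebra homomorphisms. We also show that Poisson maps can be quantized functorially at the level of principal symbols and no further. In fact, there is a Poisson structure on $\R^{45}$ with a zero that does not deform to a character of any of its star products. This answers a question of Willwacher.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper carries the description of Poisson manifolds as monoids from the classical level to the quantum level. Cattaneo, Dherin and Weinstein proved in \cite{CDW3} that the monoids in the microsymplectic category form a symmetric monoidal category equivalent to that of Poisson manifolds and Poisson maps. Their motive was quantization: a monoidal functor from symplectic micromorphisms to operators would turn Poisson manifolds into algebras and Poisson maps into homomorphisms.

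The appropriate operators were introduced in \cite{CDW4}. They are semiclassical Fourier integral operators, each given by a micromorphism and an amplitude on it. Keeping the amplitudes modulo $\hbar^N$ produces a tower of symmetric monoidal categories
\[
\Four_\infty\longrightarrow\cdots\longrightarrow\Four_2\longrightarrow\Four_1\longrightarrow\Four_0 .
\]
The bottom one is the microsymplectic category. The next one retains the principal symbols, which are half-densities. At that level, Cabrera and Ledesma \cite{CL} recently proved that associative products exist, and classified them.

We determine the category of monoids at every level. Our main result, Theorem \ref{thm:main}, says that asymptotic expansion is an equivalence of symmetric monoidal categories
\[
\Mon{\Four_N}\simeq\Star_N,\qquad 0\le N\le\infty .
\]
Here $\Star_\infty$ is the category of all star products and all unital algebra homomorphisms, and $\Star_N$ is a truncated version of it. The case $N=0$ is the main theorem of \cite{CDW3}, on which our proof builds. The case $N=\infty$ has the following consequences:
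\begin{itemize}
\item Every star product is equivalent to the expansion of a Fourier integral operator that is microlocally associative, to all orders in $\hbar$, on one fixed neighborhood of the units of a local symplectic groupoid. By Kontsevich's theorem, every Poisson manifold has such a quantization.
\item Every homomorphism between the resulting star products is the expansion of exactly one multiplicative Fourier integral operator. No analyticity is needed, although the expansion sees only the Taylor series of phase and amplitude.
\end{itemize}

We then ask how far up the tower Poisson maps can be lifted, and we find the exact answer (Theorem \ref{thm:sharp}). They lift to $\Four_1$ by a symmetric monoidal functor. For $N\ge2$ there is a Poisson map, the inclusion of a point in $\R^{45}$, that has no lift at all, whichever monoids are chosen over its source and target. This settles a question left open by Willwacher \cite{Wil}.

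\section{Preliminaries}

Manifolds are Hausdorff and second countable. Functions are complex valued, while Poisson structures and phases are real. We put $\nu=\hbar/i$, and congruence modulo $\nu^\infty$ means equality. A function \textbf{vanishes to order $n$} on a submanifold if its derivatives of order less than $n$ vanish there.

\subsection{The microsymplectic category}

A \textbf{symplectic micromorphism} from $T^*A$ to $T^*B$ with \textbf{core} $\phi:B\to A$ is the germ along $\gr\phi$ of a canonical relation that meets $A\times B$ cleanly in $\gr\phi$. We also call the submanifold $\gr\phi$ the core. Manifolds and micromorphisms between their cotangent bundles form a symmetric monoidal category $\Four_0$. By the lagrangian neighborhood theorem, it is equivalent to the microsymplectic category. A \textbf{microgroupoid} is the germ of a local Lie groupoid along its units. The product $gh$ is defined when $t(g)=s(h)$.

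We use the results of \cite{CDW3} in the following form.

\begin{thm}[Cattaneo--Dherin--Weinstein]\label{thm:CDW}
The product of a monoid $A$ in $\Four_0$ is the graph of the multiplication of a symplectic microgroupoid $G\rightrightarrows A$, and every Poisson structure on $A$ is induced by such a monoid. The monoid morphisms from $G\rightrightarrows A$ to $H\rightrightarrows B$ are the lagrangian submicrogroupoids $L\rightrightarrows\gr\phi$ of $\overline G\times H$, and $L\mapsto\phi$ is a bijection onto the set of Poisson maps $B\to A$.
\end{thm}

Since cores run backwards, we write this equivalence as $\Mon{\Four_0}\simeq\Pois$.

\subsection{Fourier categories}

We recall the calculus of \cite{CDW4}; see also \cite[Ch.~8]{GS}. We let operators act on functions rather than half-densities, and we normalize them so that a pullback has amplitude $1$.

Choose a connection on each manifold, using product connections on products. The micromorphisms $L$ with core $\phi$ then correspond to the germs of real functions $S(y,p)$ on $\phi^*T^*A$ that vanish to order $2$ on the zero section \cite{CDW2,CDW4}. The relation $L$ is generated by the phase in \eqref{eq:FIO} below, and $(y,p)$ parametrizes $L$, the core being $\{p=0\}$.

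An \textbf{amplitude} on $L$ is a series $a=\sum_{j\ge0}\nu^ja_j(y,p)$ whose coefficients are smooth on a common neighborhood of the core. Two amplitudes are identified if all their coefficients agree on a common neighborhood. After Borel summation and insertion of cutoffs, the formula
\begin{equation}\label{eq:FIO}
Tf(y)=(2\pi\hbar)^{-\dim A}\iint e^{\frac i\hbar(S(y,p)-\langle p,v\rangle)}\,a(y,p)\,f(\exp_{\phi(y)}v)\,dv\,dp
\end{equation}
defines an operator with \textbf{wave front} $L$. We consider it microlocally near the core and modulo $O(\hbar^\infty)$, which amounts to identifying it with the pair $(L,a)$. Under tensor product, phases add and amplitudes multiply.

\begin{prop}\label{prop:calculus}
Let $T=(L,a)$ and $T'=(L',a')$ be composable, so that each $l''\in L'\circ L$ near the core comes from a unique pair $(l',l)\in L'\times L$. Then $T'T$ has wave front $L'\circ L$ and amplitude
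\begin{equation}\label{eq:comp}
a''(l'')=\sum_{j\ge0}\nu^jP_j(a'\otimes a)(l',l).
\end{equation}
The $P_j$ are differential operators independent of the amplitudes, and $P_0$ is multiplication by a positive function equal to $1$ on the core. For any finite composite, this formula holds, and gives the same result in any order of composition, on a neighborhood of the core that is independent of the amplitudes.
\end{prop}

\begin{proof}
We recall the argument for the sake of the last assertion. To find the phase and amplitude at $(z,r)$, apply $T'T$ to the plane wave $\exp\frac i\hbar\langle r,\exp^{-1}_{\phi\phi'(z)}(\cdot)\rangle$ and evaluate at $z$. This gives an oscillatory integral in $(p,p';v,v')$. For $r=0$ its only critical point is the origin, and the Hessian there has the form $\left(\begin{smallmatrix}*&-I\\-I&0\end{smallmatrix}\right)$, with determinant $\pm1$ and signature $0$. The critical point persists and stays nondegenerate on a neighborhood of $\{r=0\}$ determined by the phases. There, stationary phase with parameters gives \eqref{eq:comp}. A longer composite is treated in the same way, and the orders of composition are orders of integration in a single integral.
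\end{proof}

The same computation shows that the class of operators, filtered by powers of $\nu$, does not depend on the connections. We denote by $\Four_N$ the symmetric monoidal category of manifolds and operators \eqref{eq:FIO}, with amplitudes taken modulo $\nu^N$. For $N=0$ only the wave front remains. A morphism from the point to $A$ is an element of $C^\infty(A)[[\nu]]/\nu^N$.

If $T$ is in $\Four_\infty$ and $f$ does not depend on $\hbar$, then $Tf$ has the asymptotic expansion
\begin{equation}\label{eq:J}
(JT)f(y)=\big(a\,e^{S/\nu}\big)(y,\nu\partial_v)\,f(\exp_{\phi(y)}v)\big|_{v=0},
\end{equation}
where $a$ and $S$ stand for their Taylor series at $p=0$. Since $S$ vanishes to order $2$, this is a power series in $\nu$ of differential operators along $\phi$. Being an asymptotic expansion, $J$ respects compositions and tensor products.

\subsection{Star products}

\begin{defn}
A \textbf{star product of order $N$} on $A$ is an associative product $f\star g=fg+\sum_{j\ge1}\nu^jC_j(f,g)$ on $C^\infty(A)[[\nu]]/\nu^{N+2}$, with unit $1$ and bidifferential $C_j$, whose bracket
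\[
\{f,g\}_\star=\nu^{-1}(f\star g-g\star f)\pmod{\nu^{N+1}}
\]
satisfies the Jacobi identity and is real modulo $\nu$. A \textbf{morphism} is a $\C[[\nu]]$-linear map
\[
F:C^\infty(A)[[\nu]]/\nu^{N+1}\longrightarrow C^\infty(B)[[\nu]]/\nu^{N+1}
\]
that preserves units, products and brackets. This defines the category $\Star_N$.
\end{defn}

Thus $\Star_0\simeq\Pois$, while $\Star_\infty$ consists of the usual differential star products and all unital $\C[[\nu]]$-algebra homomorphisms. Remembering the bracket along with a truncated product is the device of Beilinson--Drinfeld algebras.

We need the Hochschild--Kostant--Rosenberg theorem in degree two, along a smooth map $\phi:B\to A$ (cf.\ \cite{GR}):
\begin{itemize}
\item[(H)] A bidifferential Hochschild $2$-cocycle $C^\infty(A)\times C^\infty(A)\to C^\infty(B)$ is the sum of its skew part, which is a bivector field along $\phi$, and the coboundary of a differential operator along $\phi$.
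\end{itemize}
In coordinates this is the fact that a polynomial $2$-cocycle of a vector group is a skew bilinear form plus a polynomial coboundary. That fact holds with coefficients in any complex vector space. The local statements are patched by a partition of unity on $B$.

Let $F=\sum\nu^kF_k$ be a morphism. Then $F_0$ is a unital algebra homomorphism preserving brackets, so it is the pullback by a Poisson map $\phi$, the \textbf{core} of $F$. Every $F_k$ is differential along $\phi$. Indeed, by induction its coboundary is bidifferential, so by (H) it differs from a differential operator by a derivation, that is, by a vector field along $\phi$. Hence both products and morphisms have tensor products on cartesian products of manifolds. The formula
\[
\{f\otimes g,f'\otimes g'\}_\star=\{f,f'\}_\star\otimes(g\star g')+(f'\star f)\otimes\{g,g'\}_\star
\]
shows that tensor products of morphisms preserve brackets. In this way $\Star_N$ is symmetric monoidal.

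\subsection{Quantization by symplectic groupoids}

The plan of quantizing a Poisson manifold by an oscillatory integral attached to its symplectic groupoid is due to Karasev, Maslov, Weinstein and Zakrzewski; see \cite{KM} and the references in \cite{CDW3}. It is well understood at the level of Taylor series. Kontsevich \cite{Kon} constructed and classified star products. Cattaneo, Dherin and Felder \cite{CDF} extracted a formal phase from his formula. Karabegov \cite{Kar} showed that the natural star products are those given by formal oscillatory distributions.

Beyond Taylor series, Cabrera \cite{Cab} realized the formal phase of \cite{CDF} by a smooth generating function. Cabrera and Ledesma \cite{CL} treated the leading amplitude, classifying the nonvanishing associative half-densities on a symplectic groupoid $G$ by $H^2(G,\C^*)$. They also refer to work of Cabrera and Fernandes on non-formal star products, which we have not seen. Cren, Lescure and Mohsen \cite{CLM} give an analytic construction to all orders, by Toeplitz operators, for Poisson structures that come from symplectic Lie algebroids. We know of no earlier construction of all the amplitudes for a general Poisson manifold, nor of a description of the morphisms.

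On the negative side, Katsylo and Timashev \cite{KT} proved that no star product is given by natural differential operations in the Poisson tensor alone. Obstructions to quantizing maps and coisotropic submanifolds were studied by Bordemann \cite{Bor} and by Cattaneo and Felder \cite{CF}. Willwacher \cite{Wil} found a Poisson structure with a zero that does not deform to a character of the Kontsevich product, even if one adds higher order terms vanishing at that point. He asked whether this can still happen when arbitrary higher order terms are allowed, that is, for all star products at once.

\section{From monoids to star products}

\subsection{Comparing amplitudes}

An operator $T$ in $\Four_\infty$ satisfies $T1=1$ exactly when its amplitude is $1$ on the core. We then write the amplitude as $e^\lambda$, where the \textbf{exponent} $\lambda=\sum\nu^j\lambda_j$ vanishes on the core. By \eqref{eq:comp}, a composite of such operators has an exponent, with leading term $\lambda_0'+\lambda_0+\log P_0$.

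If $T$ and $T'$ have the same wave front and their exponents $\lambda,\lambda'$ agree modulo $\nu^k$, we put $[T':T]_k=\lambda'_k-\lambda_k$. For every $k\ge0$ we have
\begin{equation}\label{eq:add}
\begin{aligned}
{}[T'':T]_k&=[T'':T']_k+[T':T]_k,\\
[U'T':UT]_k&=[U':U]_k+[T':T]_k,
\end{aligned}
\end{equation}
and likewise for tensor products. The second line follows from \eqref{eq:comp}; its terms are evaluated at corresponding points of the wave fronts.

\begin{lem}\label{lem:order}
Suppose moreover that all coefficients of $\lambda'-\lambda$ vanish to order $n\ge1$ on the core. Let $c_n$ be the Taylor term of degree $n$ of $[T':T]_k$. Then
\[
(JT'-JT)f=\nu^{k+n}\,c_n(\partial_v)f(\exp v)|_{v=0}+O(\nu^{k+n+1}).
\]
\end{lem}

\begin{proof}
The Taylor series of $e^{\lambda'}-e^\lambda$ consists of monomials $\nu^jp^\alpha$ with $j\ge k$ and $|\alpha|\ge n$. Those with $j=k$ and $|\alpha|=n$ add up to $\nu^kc_n$. Now substitute $p=\nu\partial_v$ in \eqref{eq:J}, which turns $e^{S/\nu}$ into $1+O(\nu)$.
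\end{proof}

For a local Lie groupoid $\Gamma$, let $\Gamma^{(n)}$ be the manifold of composable $n$-tuples. An $n$-cochain is a function near the units of $\Gamma^{(n)}$, and $\delta$ is the usual differential. Abbreviating $g_i$ to $i$, we have in low degrees
\[
\delta b(1,2)=b(2)-b(12)+b(1),\quad
\delta b(1,2,3)=b(2,3)-b(12,3)+b(1,23)-b(1,2).
\]
A cochain $c$ is \textbf{normalized} if it vanishes whenever one argument is a unit. It then vanishes to order $n$ on the units. Its leading term is an $n$-linear form $\bar c$ on the normal bundle of the units in $\Gamma$. We write $\Alt\bar c$ for its skew-symmetrization.

Let $\mu$ be an operator whose wave front is the multiplication of a symplectic microgroupoid $G\rightrightarrows A$. The wave front of any $n$-fold product formed from $\mu$ is identified with $G^{(n)}$. Similarly, let $\mu_A,\mu_B$ be two such operators, and let the wave front $L$ of $T$ be a monoid morphism between their wave fronts. Any operator from $A^n$ to $B$ formed from $\mu_A$, $T$ and $\mu_B$ has wave front $L^{(n)}$, where $((g_1,h_1),\dots,(g_n,h_n))$ corresponds to $(g_1,\dots,g_n;h_1\cdots h_n)$.

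In both cases the wave front has the parameters $(y;p_1,\dots,p_n)$, and the $i$th arrow is a unit exactly when $p_i=0$. Inserting the function $1$ as the $i$th argument in \eqref{eq:FIO} sets $p_i=0$ in phase and amplitude. In particular, $1$ is a unit for $\mu$ if and only if the exponent of $\mu$ is normalized.

\begin{lem}\label{lem:defect}
Assume that $\mu$, $\mu_A$, $\mu_B$ have unit $1$ and that $T1=1$. Write $*$ for the products $J\mu$, $J\mu_A$, $J\mu_B$.

\textup{(a)} If $\mu$ is associative modulo $\nu^k$, then $c=[\mu(\mu\otimes\id):\mu(\id\otimes\mu)]_k$ is a normalized $3$-cocycle on $G$, and
\[
(f*g)*h-f*(g*h)=\nu^{k+3}\,\bar c(df,dg,dh)+O(\nu^{k+4}).
\]
Adding $\nu^kb$ to the exponent of $\mu$ replaces $c$ by $c-\delta b$.

\textup{(b)} If $T$ is multiplicative modulo $\nu^k$, then $c=[\mu_B(T\otimes T):T\mu_A]_k$ is a normalized $2$-cochain on $L$, and
\[
JTf*JTg-JT(f*g)=\nu^{k+2}\,\bar c(df,dg)+O(\nu^{k+3}).
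\]
Adding $\nu^kb$ to the exponent of $T$ replaces $c$ by $c+\delta b$. If $\mu_A$ and $\mu_B$ are associative modulo $\nu^{k+1}$, then $\delta c=0$.
\end{lem}

\begin{proof}
In each case the two operators become equal when any one argument is $1$. So all coefficients of the difference of their exponents are normalized, and Lemma \ref{lem:order} gives the expansions. The effect of $b$ is read off from \eqref{eq:add}. In (a), applying \eqref{eq:add} along the two sides of the pentagon of fourfold products gives
\[
c(1,2,3)+c(1,23,4)+c(2,3,4)=c(12,3,4)+c(1,2,34).
\]
In (b), compare the triple product of the images under $T$ with the image of the triple product. The two bracketings give $c(1,2)+c(12,3)=c(2,3)+c(1,23)$.
\end{proof}

The domains in this lemma are uniform. Let $V_n$ be small neighborhoods of the units in $G^{(n)}$, or in $L^{(n)}$, that are stable under the face maps. By Proposition \ref{prop:calculus}, part (a) holds with $\mu$ given on $V_2$, with the hypothesis and $c$ on $V_3$, and with $\delta c=0$ on $V_4$. Part (b) holds likewise on $V_1,V_2,V_3$. How small the $V_n$ must be depends only on the wave fronts, and in (b) on $\mu_A$ and $\mu_B$. It depends neither on $k$ nor on the exponent of $\mu$ or $T$.

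\subsection{Construction of $J$}

Let $(A,\mu,e)$ be a monoid in $\Four_N$ with $N\ge1$. The unit axiom at the core gives $a_0(y;0,0)e_0(y)=1$, so $e$ is invertible. Multiplication by $e$ is therefore an isomorphism onto our monoid from one with unit $1$. Monoids with unit $1$ are closed under tensor products, so we may replace $\Mon{\Four_N}$ by this equivalent full subcategory. Its morphisms satisfy $T1=1$.

For finite $N$, we represent $\mu$ and $T$ by operators in $\Four_\infty$ with normalized exponents, for instance by setting the missing coefficients equal to zero.

\begin{prop}
Formula \eqref{eq:J} defines a symmetric monoidal functor
\[
J:\Mon{\Four_N}\longrightarrow\Star_N
\]
that preserves underlying Poisson structures and cores.
\end{prop}

\begin{proof}
By Lemma \ref{lem:order}, a change of representatives leaves $J\mu$ unchanged modulo $\nu^{N+2}$ and $JT$ unchanged modulo $\nu^{N+1}$. By Lemma \ref{lem:defect}(a), $J\mu$ is associative modulo $\nu^{N+3}$, so its bracket satisfies the Jacobi identity modulo $\nu^{N+1}$. By Lemma \ref{lem:defect}(b), $JT$ is multiplicative modulo $\nu^{N+2}$, so it preserves brackets modulo $\nu^{N+1}$. Compositions, tensor products and symmetries are respected because they are in $\Four_\infty$.

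The function $S$ of $\mu$ vanishes when $p_1=0$ or $p_2=0$. Its quadratic term is thus a real bilinear form $S_2(p_1,p_2)$, and $f*g=fg+\nu S_2(df,dg)+O(\nu^2)$. The source map of $G$ sends $p\in T^*_yA$ to $\exp_y\partial_{p_1}S(y;0,p)$, so that $s^*f=f+S_2(df,p)+O(p^2)$. On the zero section, the bracket of $s^*f$ and $s^*g$ is $S_2(df,dg)-S_2(dg,df)$, with the appropriate sign convention on $T^*A$. Hence $G$ and $J\mu$ induce the same Poisson structure.
\end{proof}

\subsection{Cochains on a microgroupoid}

We shall solve infinitely many equations $\delta b=c$, so we cannot shrink neighborhoods at each step. The next proposition is a form of the van Est theorem that avoids shrinking and controls the order of vanishing. The double complex in its proof is the classical one; see \cite{LM} for Lie groupoids and their germs.

\begin{prop}\label{prop:vanEst}
Let $\Gamma\rightrightarrows B$ be a local Lie groupoid. There are open neighborhoods $V_n$ of $B$ in $\Gamma^{(n)}$, stable under the face maps and with $V_1,\dots,V_4$ as small as we please, that have the following property. Let $n\in\{1,2,3\}$, and let $c$ be a normalized cochain on $V_n$ with $\delta c=0$ on $V_{n+1}$ and $\Alt\bar c=0$. Then $c=\delta b$ on $V_n$, where $b$ is a normalized cochain on $V_{n-1}$ that vanishes to order $n$ on $B$. For $n=1$ this means that $c=0$.
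\end{prop}

\begin{proof}
A metric on the Lie algebroid gives riemannian metrics on the $s$-fibers for which left translations are isometries. Let $D_y\subset s^{-1}(y)$ be the open ball about $y$ of radius $\epsilon(y)$, where $\epsilon>0$ is continuous. We take $\epsilon$ so small that the balls are convex, that the groupoid laws hold for words of any length needed below in their elements, and that the geodesic from $g$ to $g'$ in $D_y$ is $\tau\mapsto g\exp(\tau\exp^{-1}(g^{-1}g'))$. Only words of bounded length occur. Put
\[
V_m=\big\{(g_0^{-1}g_1,\dots,g_{m-1}^{-1}g_m):\ g_0,\dots,g_m\in D_y,\ y\in B\big\},\qquad V_0=B.
\]
These sets are open, being images under submersions, and they shrink to $B$ with $\epsilon$. A function on $V_m$ is a translation invariant function of $m+1$ points lying in a common ball, and $\delta$ is the alternating sum of omissions of one point. We can omit, repeat or permute points, or move one point along the geodesic towards another, without leaving the sets $V_m$.

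Let $F^m$ be the space of functions on $V_m$ that vanish to order $n+1$ on $B$. We claim that $H^n(F^\bullet,\delta)=0$. For $m\ge-1$ and $j\ge0$, let $C^{m,j}$ consist of the invariant expressions $\omega(g_0,\dots,g_m;g)$ on $V_{m+1}$ that are $j$-forms in $g$ along the fiber, with coefficients vanishing to order $n+1-j$ on $B$. This is a double complex, with $\delta$ acting on the $g_i$ and the de Rham differential $d$ acting on $g$. Consider the sequences
\[
0\to C^{-1,j}\xrightarrow{\delta}C^{0,j}\xrightarrow{\delta}\cdots,
\qquad
0\to F^m\to C^{m,0}\xrightarrow{d}C^{m,1}\xrightarrow{d}\cdots\quad(m\ge0).
\]
The first is contracted by $\omega\mapsto\omega(g,g_0,\dots,g_{m-1};g)$, which preserves orders of vanishing. The second is contracted by the Poincar\'e homotopy that moves $g$ along the geodesic to $g_0$. This homotopy lowers $j$ by one and raises the order of vanishing by one, because the velocity of the geodesic vanishes on $B$. So both sequences are exact, and $H^n(F^\bullet)\cong H^n(C^{-1,\bullet})$. But $C^{-1,n}=0$, since it consists of sections over $B$ that vanish on $B$. This proves the claim.

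Now let $c$ be as in the statement. On leading terms, $\delta$ acts as the differential of the additive group of the normal bundle. There $\bar c$ is the coboundary of a polynomial cochain $\beta$ that is homogeneous of degree $n$. For $n=1$ we have $\bar c=0$. For $n=2$ the form $\bar c$ is symmetric, and $\beta(p)=-\frac12\bar c(p,p)$. For $n=3$ we can write $\bar c=c'+c''$, with $c'$ symmetric in the first two arguments and $c''$ in the last two, and
\[
\beta(p_1,p_2)=-\tfrac12c'(p_1,p_1,p_2)+\tfrac12c''(p_1,p_2,p_2).
\]
Choose $b_1$ on $V_{n-1}$ vanishing to order $n$ with leading term $\beta$. Then $c-\delta b_1$ is a cocycle in $F^n$, hence equal to $\delta b_2$ with $b_2\in F^{n-1}$. Put $b=b_1+b_2$. For $n=2$ it is clearly normalized. For $n=3$ it is normalized because $b(1,g)=c(1,1,g)=0$ and $b(g,1)=-c(g,1,1)=0$, where $1$ now denotes the appropriate unit.
\end{proof}

\subsection{Equivalence of categories}

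In each of the next two proofs, we fix neighborhoods $V_n$ as in Proposition \ref{prop:vanEst}, small enough for Lemma \ref{lem:defect}, before starting the induction.

\begin{prop}\label{prop:ff}
The functor $J$ is full and faithful.
\end{prop}

\begin{proof}
(1) Let $T,T'$ be monoid morphisms with $JT\equiv JT'$ modulo $\nu^{N+1}$. They have the same core, and hence the same wave front $L$ by Theorem \ref{thm:CDW}. Take $V_n\subset L^{(n)}$ so small that both exponents are defined on $V_1$ and both operators are multiplicative modulo $\nu^N$ on $V_2$. Suppose that the exponents agree modulo $\nu^k$ on $V_1$, with $k<N$, and put $b=[T':T]_k$. Lemma \ref{lem:defect}(b) gives $\delta b=0$, and Lemma \ref{lem:order} gives $\bar b=0$. By Proposition \ref{prop:vanEst}, $b=0$ on $V_1$. By induction, $T=T'$ in $\Four_N$.

(2) Let $F:J(A,\mu_A)\to J(B,\mu_B)$ be a morphism with core $\phi$, and let $L$ be the monoid morphism in $\Four_0$ with that core. For each finite $k\le N$ we construct an operator $T$ with wave front $L$ and normalized exponent on $V_1$ such that
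\[
T\text{ is multiplicative modulo }\nu^k\text{ on }V_2,\qquad JT\equiv F\pmod{\nu^{k+1}}.
\]
For $k=0$, take the exponent $0$. Suppose that $T$ has been found for some $k<N$. Both $JT$ and $F$ are multiplicative modulo $\nu^{k+2}$, the former by Lemma \ref{lem:defect}(b). So the coefficient of $\nu^{k+1}$ in $F-JT$ is a derivation, that is, a vector field $X$ along $\phi$. Add $\nu^k\langle p,X\rangle$ to the exponent. By Lemma \ref{lem:order}, we now have $JT\equiv F$ modulo $\nu^{k+2}$.

It follows that $JT$ preserves brackets modulo $\nu^{k+2}$, and hence commutators modulo $\nu^{k+3}$. Therefore the cocycle $c$ of Lemma \ref{lem:defect}(b) has $\Alt\bar c=0$. By Proposition \ref{prop:vanEst}, $c=\delta b$ with $b$ vanishing to order $2$. Subtracting $\nu^kb$ from the exponent makes $T$ multiplicative modulo $\nu^{k+1}$ and does not change $JT$ modulo $\nu^{k+2}$. This completes the step.

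The step alters only the $k$th coefficient of the exponent, and always on $V_1$. So for $N=\infty$ the process converges to a morphism in $\Four_\infty$.
\end{proof}

A \textbf{gauge transformation} of a star product is its transport by a series of differential operators $\id+\sum_{j\ge1}\nu^jE_j$ with $E_j1=0$.

\begin{prop}\label{prop:es}
Let $\star$ be a star product of order $N$ on $A$, and let $G$ be a monoid structure on $A$ in $\Four_0$ with the same Poisson structure. Then $G$ is the wave front of a monoid $\mu$ in $\Four_N$ such that $J\mu$ is a gauge transform of $\star$.
\end{prop}

\begin{proof}
For each finite $k\le N$ we construct an operator $\mu$ with normalized exponent on $V_2\subset G^{(2)}$, and we gauge transform $\star$, so that
\[
\mu\text{ is associative modulo }\nu^k\text{ on }V_3,\qquad J\mu\equiv\star\pmod{\nu^{k+2}}.
\]
For $k=0$, take the exponent $0$. The first order terms of $J\mu$ and $\star$ are Hochschild cocycles with the same skew part. By (H), they agree after a gauge transformation $\id+\nu E$. Here and below $E1=0$, because both products have unit $1$.

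Suppose that the conditions hold for some $k<N$. Both $J\mu$ and $\star$ are associative modulo $\nu^{k+3}$, the former by Lemma \ref{lem:defect}(a). So the coefficient of $\nu^{k+2}$ in $\star-J\mu$ is a Hochschild cocycle. By (H), it is a bivector field $\beta$ plus a coboundary. Remove the coboundary by a gauge transformation $\id+\nu^{k+2}E$, and add $\nu^k\beta(p_1,p_2)$ to the exponent. By Lemma \ref{lem:order}, we now have $J\mu\equiv\star$ modulo $\nu^{k+3}$.

The brackets of the two products then agree modulo $\nu^{k+2}$. Since $k+2\le N+1$, the bracket of $J\mu$ satisfies the Jacobi identity modulo $\nu^{k+2}$, and its commutator does so modulo $\nu^{k+4}$. For any bilinear product, the Jacobiator of the commutator is the alternating sum of the associators. Therefore the cocycle $c$ of Lemma \ref{lem:defect}(a) has $\Alt\bar c=0$. By Proposition \ref{prop:vanEst}, $c=\delta b$ with $b$ normalized and vanishing to order $3$. Adding $\nu^kb$ to the exponent makes $\mu$ associative modulo $\nu^{k+1}$ and does not change $J\mu$ modulo $\nu^{k+3}$. This completes the step.

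For $N=\infty$, the exponents converge $\nu$-adically on $V_2$, and so does the product of the gauge transformations.
\end{proof}

Together, Propositions \ref{prop:ff} and \ref{prop:es} give our main result.

\begin{thm}\label{thm:main}
For every $0\le N\le\infty$, the functor $J:\Mon{\Four_N}\to\Star_N$ is an equivalence of symmetric monoidal categories. In particular, $\Mon{\Four_\infty}$ is equivalent to the category of all star products and all unital algebra homomorphisms.
\end{thm}

Combining this with the classification of star products in \cite{Kon}, we obtain:

\begin{cor}
Every monoid in $\Four_0$ is the wave front of a monoid in $\Four_\infty$. Up to isomorphisms with identity core, the monoids in $\Four_\infty$ over a Poisson manifold $(A,\Pi)$ correspond bijectively to the complex formal Poisson structures $\Pi+\nu\Pi_1+\nu^2\Pi_2+\cdots$, taken modulo formal diffeomorphisms $\exp(\nu X_1+\nu^2X_2+\cdots)$.
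\end{cor}

\section{From Poisson maps to monoid morphisms}

We now study the functor $\Mon{\Four_N}\to\Pois$ that forgets the amplitudes. By Theorem \ref{thm:main}, we may work with $\Star_N$ instead.

\subsection{Principal symbols}

\begin{prop}\label{prop:one}
The functor $\Mon{\Four_1}\to\Pois$ has a symmetric monoidal section.
\end{prop}

\begin{proof}
By \cite{Kon} and (H), every Poisson manifold has an associative product $fg+\frac\nu2\{f,g\}+\nu^2C_2(f,g)$ modulo $\nu^3$. The opposite product, with $\nu$ replaced by $-\nu$, has the same first order term. Associativity is an affine condition on $C_2$, so by averaging we may take $C_2$ symmetric. Choose such a product on each Poisson manifold. Modulo $\nu^2$, the product and the bracket are then $fg+\frac\nu2\{f,g\}$ and $\{f,g\}$. Thus $\phi^*$ is a morphism in $\Star_1$ for every Poisson map $\phi$. Tensor products of these products have the same form, so identity maps make this section symmetric monoidal. Now apply Propositions \ref{prop:ff} and \ref{prop:es}.
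\end{proof}

\subsection{Construction of a Poisson manifold}

Our example uses Willwacher's idea of letting a quadratic Casimir function be the bracket of two further coordinates \cite{Wil}. It also uses the fact, familiar from Joseph's work on minimal orbits \cite{Jos}, that the Casimir element takes different values in the trivial and the oscillator representations. The point is to prevent a star product from shifting the Casimir function by a constant. We do this by giving the minimal orbit a loop whose holonomy reverses the sign of any such shift.

Give $\R^4$ the coordinates $(q,p,y_1,y_2)$, with $\{q,p\}=\{y_1,y_2\}=1$. Let $\g=\mathfrak{sp}_4(\R)$ be the Lie algebra of quadratic forms. For $f\in\g$, let $\xi_f$ be the corresponding linear function on $\g^*$. Evaluation is an equivariant Poisson map $\Phi:\R^4\to\g^*$. Let $\Psi$ be the quadratic Casimir function on $\g^*$, scaled so that $\xi_{q^2}\xi_{p^2}$ has coefficient $1$. Put
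\[
U=\{q>0\}\subset\R^4,\qquad
P=\{\xi_{q^2}=1,\ \xi_{qp}=\xi_{qy_1}=\xi_{qy_2}=0\}\subset\g^*.
\]
Let $x_{ab}$, $u_a$ and $z$ be the restrictions to $P$ of $\xi_{y_ay_b}$, $\xi_{py_a}$ and $\Psi$. Since $\Psi$ commutes with $\xi_{qp}$, the function $z$ is $\xi_{p^2}$ plus a quadratic form in $x$. So $(z,x,u)$ are global coordinates on $P$, centered at $o=\Phi(1,0,0,0)$. The space $P$ is the Slodowy slice to the minimal orbit, whose structure is well known (cf.\ \cite{Pre}). We need the following facts.

\begin{lem}\label{lem:slice}
There are a Poisson structure on $P$ and a Poisson isomorphism $U\times P\cong\{\xi_{q^2}>0\}\subset\g^*$ under which $\Phi(v)=(v,o)$ and $\Psi=z$. Along $U\times\{o\}$, its Jacobian matrix and the inverse matrix have entries in $\R[q^{\pm1},p,y]$. On $P$, the function $z$ is a Casimir, the $x_{ab}$ span $\mathfrak{sl}_2$, the $u_a$ span its standard module, and
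\[
\{u_1,u_2\}=z+(\text{terms of order at least $2$ in }z,x,u).
\]
\end{lem}

\begin{proof}
The forms $q^2,qp,qy_1,qy_2$ span a subalgebra $\mathfrak h$, whose group $H$ acts simply transitively on $U$. The element $h_v$ that sends $(1,0,0,0)$ to $v=(q,p,y)$ has matrix entries in $\R[q^{\pm1},p,y]$. Define $\rho:\{\xi_{q^2}>0\}\to U$ by $q=\xi_{q^2}^{1/2}$, $p=\xi_{qp}/q$, $y_a=\xi_{qy_a}/q$. Then $f\circ\rho=\xi_f$ for $f\in\mathfrak h$, so $\rho$ is Poisson and $H$-equivariant. Its fiber over $(1,0,0,0)$ is $P$. Hence $(v,s)\mapsto h_vs$ is a diffeomorphism, with inverse $\xi\mapsto(\rho(\xi),h_{\rho(\xi)}^{-1}\xi)$. These formulas give the assertion on Jacobians. The functions on $P$ become the $H$-invariant functions. They are closed under the bracket and commute with the functions on $U$, so the product is a Poisson product.

The invariant extension of $x_{ab}$ is $\xi_{y_ay_b}-(y_ay_b)\circ\rho$. The second term has zero differential along $P$, so brackets with $x_{ab}$ are the same as in $\g^*$. Finally, $U\times\{o\}$ is open in a coadjoint orbit. So the structure on $P$ vanishes at $o$, and its linear part is the isotropy algebra $\g_o$, spanned by the $y_ay_b$, the $py_a$ and $p^2$. There $\{py_1,py_2\}=p^2$.
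\end{proof}

Let $\mathfrak k=\mathfrak{su}(2)^r$ with $r\ge2$, and let $\theta$ exchange its first two factors. This algebra will serve only to embed the example in a euclidean space. The level set of a Casimir function
\[
\widetilde M=\{(\xi,s,w)\in\g^*\times P\times\mathfrak k^*:\ \Psi(\xi)=z(s)\}
\]
is a Poisson manifold with global coordinates $(\xi,x,u,w)$. Its Poisson structure vanishes at the origin. Since $\Psi\circ\Phi=0$, we have a Poisson map
\[
\psi=(\Phi,o,0):\R^4\longrightarrow\widetilde M .
\]
By Lemma \ref{lem:slice}, the part $\{\xi_{q^2}>0\}$ of $\widetilde M$ is the Poisson product $U\times Q$, where
\[
Q=\{(s',s,w)\in P\times P\times\mathfrak k^*:\ z(s')=z(s)\},
\]
and $\psi$ embeds $U$ as $U\times\{0\}$. On the subset $\{0<q<2\}$ of $U\times Q$ we have the Poisson involution
\[
\sigma(q,p,y;\,s',s,w)=(2-q,-p,y;\,s,s',\theta w).
\]

Remove the closed set $\{\xi_{q^2}=1,\ \xi_{qp}=0\}$ from $\{\xi_{q^2}<4\}\subset\widetilde M$. On what remains, $\sigma$ has no fixed points. It also has a closed graph, since $q\to0$ forces $q\circ\sigma\to2$. Identifying each point in the domain of $\sigma$ with its image therefore gives a Hausdorff Poisson manifold $M_r$.

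Let $\gamma\subset\R^4$ be the segment from $0$ to $v_0=(\frac12,0,0,0)$, followed by the half circle $\{(q-1)^2+p^2=\frac14,\ p\ge0,\ y=0\}$ from $v_0$ to $\sigma v_0$. The image $K$ of $\psi(\gamma)$ in $M_r$ is a circle joined to the origin by a segment.

\begin{lem}\label{lem:cohomology}
The Lie algebra $\mathfrak l$ that linearizes $Q$ at the origin is perfect. The space $H^2(\mathfrak l,\C)$ is one-dimensional, and $\sigma$ acts on it by $-1$.
\end{lem}

\begin{proof}
We have $\mathfrak l=\mathfrak r\ltimes\mathfrak n$, where $\mathfrak r=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\mathfrak k$ and $\mathfrak n$ is the Heisenberg algebra $[u_1',u_2']=[u_1,u_2]=z$. This algebra is perfect. By the Hochschild--Serre theorem and Whitehead's lemmas, $H^2(\mathfrak l)$ is computed by the $\mathfrak r$-invariant cochains of $\mathfrak n$. In degree $1$ these are spanned by $z^*$. In degree $2$ they are spanned by the area forms $\omega'$ and $\omega$ of the two planes, both of which are closed. We have $dz^*=-\omega'-\omega$, and $\sigma$ exchanges $\omega'$ and $\omega$.
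\end{proof}

\subsection{Quantizing a leaf}

Fix any star product of order $2$ on a neighborhood of $K$ in $M_r$ that induces the given Poisson structure. Pull it back to a neighborhood of $\psi(\gamma)$ in $\widetilde M$. Put $R=\C[\nu]/\nu^3$, and let $\cA$ be the resulting $R$-algebra with its bracket. The pulled back structure is $\sigma$-invariant.

We shall use two kinds of small boxes $D\subset\R^4$: open boxes in $U$ centered on $\gamma\setminus\{0\}$, and a half box $[0,\epsilon)\times(-\epsilon,\epsilon)^3$. In either case put $\cK=C^\infty(D)[q^{-1}]$. Let $\cW=\cK\otimes R$, with the Moyal product and the Moyal bracket. If $X$ is a symplectic vector field with coefficients in $\cK$, then $X$ is a derivation of both operations modulo $\nu^2$. Hence $\exp(\nu X)$ and $\exp(\nu^2X)$ are automorphisms of $\cW$.

A \textbf{lift of order $k$} of $\psi$ over $D$ is an $R$-linear map
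\[
F=\psi^*+\nu F_1+\nu^2F_2:\cA\longrightarrow\cW
\]
that preserves products and brackets modulo $\nu^{k+1}$, where each $F_j$ is a finite sum $\sum c_\alpha\,\psi^*\partial^\alpha$ with $c_\alpha\in\cK$. The derivatives refer to the coordinates $(\xi,x,u,w)$.

\begin{prop}\label{prop:leaf}
The map $\psi$ has a lift of order $2$ over the half box.
\end{prop}

\begin{proof}
Let $D$ be a box of either kind. Let $C^\bullet$ be the complex of multivector fields along $\psi$ with coefficients in $\cK$, with the Chevalley--Eilenberg differential. By Lemma \ref{lem:slice}, passing to the product coordinates on $U\times Q$ preserves the ring of coefficients. It gives an isomorphism of complexes
\begin{equation}\label{eq:kunneth}
C^\bullet\cong\Omega^\bullet(\cK)\otimes\wedge^\bullet\mathfrak l^*,
\end{equation}
where $\Omega^\bullet(\cK)$ is the de Rham complex with coefficients in $\cK$. The latter has $H^0=\C$. It has $H^2=0$, as one sees by contracting the box in the directions $p$ and $y$. By Lemma \ref{lem:cohomology}, $H^2(C^\bullet)=H^2(\mathfrak l,\C)$. Moreover, since $\mathfrak l$ is perfect, the $1$-cocycles of $C^\bullet$ are just the symplectic vector fields on $D$ with coefficients in $\cK$.

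Let $F$ be a lift of order $k-1$, with $k=1$ or $2$. The coefficient of $\nu^k$ in its multiplicative defect is a Hochschild cocycle. It is symmetric, because $F$ preserves commutators modulo $\nu^{k+1}$. By the coordinate form of (H), we can alter $F_k$ to make $F$ multiplicative modulo $\nu^{k+1}$. This determines $F_k$ up to an element $X\in C^1$. The coefficient of $\nu^k$ in the defect of the bracket then lies in $C^2$, by the Leibniz rule, and it is a cocycle, by the Jacobi identity. Adding $X$ to $F_k$ changes it by the coboundary of $X$. Its class
\[
\iota_k\in H^2(\mathfrak l,\C)
\]
thus depends only on $F$ modulo $\nu^k$, and vanishes exactly when $F$ can be corrected to a lift of order $k$.

The class $\iota_1$ involves no choice. If it vanishes, any two lifts of order $1$ differ modulo $\nu^2$ by $\nu$ times a $1$-cocycle, hence by an automorphism $\exp(\nu X)$ of $\cW$. So $\iota_2$ involves no choice either. Both classes are unchanged by restriction to a smaller box.

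It follows that $\iota_1$ is locally constant, hence constant, along $\gamma\setminus\{0\}$. Now $\sigma$ preserves the structure of $\cA$. It acts on $U$ by an affine symplectic map, so it also preserves the Moyal operations. By Lemma \ref{lem:cohomology}, the values of $\iota_1$ at $v_0$ and at $\sigma v_0$ are opposite. Hence $\iota_1=0$. Then $\iota_2$ is defined along $\gamma\setminus\{0\}$, and it vanishes for the same reason. Finally, the half box contains an open box centered on $\gamma$. So $\iota_1$, and then $\iota_2$, vanish for the half box too.
\end{proof}

\subsection{The limit of functorial quantization}

\begin{prop}\label{prop:nochar}
There is no $R$-algebra homomorphism $\chi:\cA\to R$ that vanishes on brackets and reduces modulo $\nu$ to evaluation at the origin.
\end{prop}

\begin{proof}
Suppose that $\chi$ exists. It is a morphism in $\Star_2$, so it is differential. Let $F$ be the lift of Proposition \ref{prop:leaf}. We pass to Taylor series at the origin, keeping the same names. Thus from now on
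\[
\cA=\cO\otimes R,\qquad\cO=\C[[\xi,x,u,w]],\qquad\cK=\C[[q,p,y]][q^{-1}].
\]
Both $\chi$ and $F$ are differential operators of finite order, so they are continuous for the filtrations by degree.

The coordinates $\xi,x,w$ span a semisimple Lie algebra $\mathfrak s=\g\oplus\mathfrak{sl}_2\oplus\mathfrak k$, which acts linearly on all the coordinates. Hence $\cO$ is a product of finite-dimensional $\mathfrak s$-modules. By Whitehead's lemmas, $\mathfrak s$ lifts to a Lie subalgebra of $\cA$, and the span of $u_1,u_2$ then lifts to a submodule. Denote the lifted coordinates by $\hat\xi,\hat x,\hat u,\hat w$.

Let $\Sym$ send each monomial to the symmetrized $\star$-product of the lifted coordinates. It is the identity modulo $\nu$. Since $\nu^3=0$, it lowers degrees by a bounded amount. So it extends to an $R$-linear bijection $\cO\otimes R\to\cA$, which is $\mathfrak s$-equivariant by the Leibniz rule. The element $Z=\{\hat u_1,\hat u_2\}_\star$ is $\mathfrak s$-invariant, so $Z=\Sym\varphi$ with $\varphi$ invariant. Setting $x=u=w=0$ in $\varphi$ gives a $\g$-invariant series
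\[
\varphi_0(\xi)=\alpha+\beta\,\Psi(\xi)+(\text{invariants of degree at least }3),\qquad\alpha,\beta\in R.
\]
By Lemma \ref{lem:slice} and the relation $z=\Psi(\xi)$, we have $\beta\equiv1$ modulo $\nu$.

Both $\chi$ and $F$ send $\hat x$ and $\hat w$ to multiples of $\nu$. The multiples of $\nu$ form a nilpotent Lie algebra, whereas $\mathfrak{sl}_2\oplus\mathfrak k$ is perfect. So both maps kill $\hat x$ and $\hat w$. They then kill the $\hat u_a$, which are combinations of brackets $\{\hat x,\hat u\}_\star$, and hence they kill $Z$. We conclude that
\begin{equation}\label{eq:kill}
\chi(\Sym\varphi_0)=0,\qquad F(\Sym\varphi_0)=0.
\end{equation}
Since $\g$ is perfect, $\chi$ also kills $\hat\xi$. The first equation thus says that $\alpha=0$.

The map $f\mapsto F(\hat\xi_f)$ and the inclusion of quadratic forms are two Lie algebra homomorphisms $\g\to\cW$ that agree modulo $\nu$. If they agree modulo $\nu^k$, the next coefficient of their difference is a $1$-cocycle in $\cK\otimes\wedge^\bullet\g^*$. This is the complex of multivector fields along $\Phi$. As in \eqref{eq:kunneth}, Lemma \ref{lem:slice} identifies it with $\Omega^\bullet(\cK)\otimes\wedge^\bullet\g_o^*$. Since $\g_o$ is perfect, the cocycle is $f\mapsto Xf$ for a symplectic vector field $X$. Composing $F$ with $\exp(-\nu^kX)$, for $k=1$ and then $k=2$, we may assume that $F(\hat\xi_f)=f$. This does not affect \eqref{eq:kill}.

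Now $F\circ\Sym$ sends an invariant of degree $d$ to a $\g$-invariant polynomial on $\R^4$. That polynomial is homogeneous of degree $2d$ when $\nu$ has degree $2$, so it is a constant times $\nu^d$. For $d\ge3$ it vanishes in $\cW$. For $\Psi=\sum\Psi^{ab}\xi_{f_a}\xi_{f_b}$ it is $\kappa\nu^2$, where $\kappa=\sum\Psi^{ab}C_2(f_a,f_b)$ and $C_2$ is the second Moyal coefficient. On $\g$, the form $C_2$ is symmetric, invariant and nonzero. It is therefore a nonzero multiple of the inverse of $(\Psi^{ab})$, and $\kappa\ne0$. The second equation in \eqref{eq:kill} now reads
\[
0=\alpha+\beta\kappa\nu^2=\kappa\nu^2,
\]
which is false in $R$.
\end{proof}

We can now say exactly how far Poisson maps can be quantized.

\begin{thm}\label{thm:sharp}
For $0\le N\le\infty$, the following are equivalent:
\begin{enumerate}
\item the functor $\Mon{\Four_N}\to\Pois$ has a symmetric monoidal section;
\item every Poisson map is the image of a morphism in $\Mon{\Four_N}$;
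\item $N\le1$.
\end{enumerate}
More precisely, there is a smooth Poisson structure on $\R^{45}$, vanishing at $0$, for which the inclusion of $0$ has no lift when $N\ge2$. No star product for this structure has a character $\chi:C^\infty(\R^{45})[[\nu]]\to\C[[\nu]]$ with $\chi(f)=f(0)+O(\nu)$.
\end{thm}

\begin{proof}
Theorem \ref{thm:CDW} and Proposition \ref{prop:one} show that (3) implies (1), and (1) clearly implies (2). It remains to construct the structure on $\R^{45}$.

The manifold $M_2$ has dimension $21$. It is orientable, because $\sigma$ preserves the orientation of $U$, exchanges two blocks of five coordinates, and exchanges two blocks of three. Its tangent bundle is therefore trivial on the graph $K$, and so on an open neighborhood $M'$ of $K$. Embed $M'$ properly in $\R^{45}$, sending the origin to $0$. The normal bundle is stably trivial of rank $24>21$, hence trivial. We obtain a tubular neighborhood
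\[
M'\times(\mathfrak{su}(2)^*)^8\subset\R^{45},
\]
which we choose so that the tube $\{|w'|\le1\}$ is closed in $\R^{45}$. Here $w'$ is the coordinate on the second factor. Multiply the product Poisson structure by a function of the Casimir $|w'|^2$ that is $1$ near $0$ and vanishes for $|w'|\ge1$, and extend by zero. The result is a Poisson structure on $\R^{45}$ that agrees near $K$ with that of $M_{10}=M_2\times(\mathfrak{su}(2)^*)^8$.

Consider a character as in the statement, or the image under $J$ of a lift of the inclusion of $0$ with $N\ge2$. Either one truncates to a morphism in $\Star_2$ with core $\{0\}\to\R^{45}$. This morphism is differential, so it restricts to a neighborhood of $K$. That contradicts Proposition \ref{prop:nochar}.
\end{proof}

In particular, for $N\ge2$ no monoidal functor $\Four_0\to\Four_N$ is a section of the wave front functor. The example relies on a loop in a symplectic leaf. We do not know whether the germ of a Poisson structure at a zero can already rule out characters for all star products.

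\end{document}
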